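\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,times,enumitem,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Om}{\Omega}
\newcommand{\Si}{\Sigma}
\newcommand{\ep}{\epsilon}
\newcommand{\de}{\delta}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\sd}{\triangle}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\sing}{\operatorname{sing}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Generic singularities in min-max theory]{Existence of minimal hypersurfaces with one-sided minimizing tangent cones -- Generic metrics}
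\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for a generic metric on a closed manifold of any dimension at least eight, there is a closed embedded minimal hypersurface which has a one-sided area minimizing tangent cone at each of its points. The main step is to show that a singularity of the least area min-max hypersurface, all of whose tangent cones minimize on neither side, is not generic. The cones may have singular links, and need not be unique or strictly stable.

In dimensions up to eleven, and without any curvature assumption, it follows that a generic metric on a simply connected manifold admits a smooth minimal hypersurface, unless the min-max hypersurface is stable and fails to minimize on a side on which it has a minimizing tangent cone at every point. We do not exclude this last case.
\end{abstract}

\maketitle

\setcounter{section}{-1}

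\section{Introduction}

Given a closed Riemannian manifold $(M^{n+1},g)$, its \emph{width} is the mountain pass value of the perimeter,
\begin{equation}\label{E:width}
W=\inf_{\{\Om_x\}}\ \sup_{x\in[0,1]}P(\Om_x),
\end{equation}
where the infimum is taken over continuous families of sets with $\Om_0=\emptyset$ and $\Om_1=M$. By the work of Almgren, Pitts and Schoen-Simon \cite{A65,P81,SS81}, the width is realized by a minimal hypersurface whose singular set has dimension at most $n-7$. Zhou-Zhu \cite{ZZ} developed the corresponding theory for a generic prescribed mean curvature. Both theories produce smooth solutions when $3\le n+1\leq 7$, and a basic question is whether a generic choice of data lifts this restriction.

For area minimizers there is a mechanism to remove singularities, due to Hardt-Simon \cite{HS85}: each side of a minimizing cone is foliated by smooth minimal hypersurfaces. One minimizing side is enough for this \cite{Liu}. The tangent cones of a min-max hypersurface, however, are only known to be stable, and a cone which minimizes on \emph{neither} side has no such foliation. In this article we show that this obstruction is absent for generic metrics, in every dimension. We call a set \emph{outer minimizing} if no compact enlargement of it has less perimeter.

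\begin{theorem}\label{T:A}
Let $M^{n+1}$ be a closed, connected manifold with $n+1\geq 8$ and $H_n(M;\Z_2)=0$. For a $C^\infty$-generic metric on $M$, there is a closed, connected, embedded minimal hypersurface $\Si=\partial\Om$, with singular set of dimension at most $n-7$, such that $\Om$ has an outer minimizing tangent cone at every point of $\Si$.

Moreover, either $\Si$ has area $W$, or $\Om$ is itself outer minimizing in a neighborhood of $\Si$.
\end{theorem}

The homological assumption singles out the case in which min-max is needed; otherwise one may minimize area in a nonzero class of $H_n(M;\Z_2)$, and all tangent cones are then minimizing. Together with the generic regularity of minimizers \cite{CMSW}, our argument yields:

\begin{theorem}\label{T:B}
Let $M^{n+1}$ be as in Theorem \ref{T:A}, with $n+1\leq 11$. For a $C^\infty$-generic metric on $M$, one of the following holds:
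\begin{enumerate}[label=(\alph*)]
\item there is a smooth, closed, embedded, nondegenerate minimal hypersurface;
\item the width is the area of a connected, stable, singular minimal hypersurface $\Si=\partial\Om$, such that $\Om$ has an outer minimizing tangent cone at every point, but is not outer minimizing in any neighborhood of $\sing\Si$.
\end{enumerate}
\end{theorem}

In case (a), the implicit function theorem also gives smooth embedded hypersurfaces with any sufficiently small prescribed mean curvature. We expect that (a) always holds for generic metrics, but \emph{we have not been able to rule out} (b). Thus Theorem \ref{T:B} does not settle generic regularity in dimensions $9$, $10$ and $11$. It reduces that problem to the passage from the minimality of tangent cones to the minimality of the hypersurface.

\vspace{1em}

Generic regularity for area minimizers is due to Hardt-Simon \cite{HS85} and Smale \cite{Sm93} in dimension $8$, to Chodosh-Mantoulidis-Schulze \cite{CMS} in dimensions $9$ and $10$, and to Chodosh-Mantoulidis-Schulze-Wang \cite{CMSW} in dimension $11$. In the min-max setting, Chodosh-Liokumovich-Spolaor \cite{CLS} showed that a singularity which minimizes on neither side counts towards the Morse index. There is therefore at most one such point, and none if the Ricci curvature is positive. Generic existence of a smooth minimal hypersurface under positive Ricci curvature was obtained in \cite{CLS} for dimension $8$, and recently in \cite{Ric} for dimensions $9$ to $11$.

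Without curvature assumptions, the exceptional point was removed in dimension $8$ by Li-Wang \cite{LW1,LW2}, using the deformation theory of Wang \cite{Wa}. There the singularities are isolated, the tangent cones are unique with smooth links, and one can analyze the Jacobi operator by separation of variables. None of this is available for general cones in dimension $9$ or higher. Our proof instead compares areas directly, and uses no linear theory near the singular set.

\subsection{Idea of the proof}

We may assume that no minimal hypersurface is locally minimizing on one side. The width is then the area of a single boundary $\partial\Om$. Suppose that at some point $p$, no tangent cone minimizes on either side.

The first observation is that this instability makes $\Om$ a \emph{minimizer} in a large class. At each scale $r$, we can save an area of order $r^n$ by opening a bubble at $p$, on whichever side we choose. Let $A$ be any set which is close to $\Om$ at every scale about $p$. We start a sweepout with an inner bubble and shrink it, spending the saved area to replace $\Om$ by $A$ one annulus at a time. We then do the reverse with an outer bubble. Since no sweepout stays below $W$, this gives $P(A)\geq P(\Om)$. We say that $\Om$ is \emph{pinned} at $p$; see Definition \ref{D:pinned}.

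The second observation is that pinned points cannot persist. Perturb the metric so as to push $\partial\Om$ outward along a regular patch, and suppose that there is a nearby domain $\Om'$ with a pinned point. A Baire category argument lets us assume that the two points have nearly the same density. Let $r$ be the scale at which $\Om$ and $\Om'$ become distinguishable; at this scale they look like two different cones. By pinning, $\Om\cap\Om'$ minimizes area up to an error $O(r^n)$. On the other hand, two different singular cones cross at every large scale, even if they are translates of each other. Rounding off the corner at distance $Rr$ saves an area at least of order $R^{n-2}r^n$, which is a contradiction for large $R$. Note that this step fails for curves, where figure-eight geodesics do persist.

\subsection{Outline of the paper}

Sections \ref{S:notation} and \ref{S:prelim} contain notation and background results. In Section \ref{S:minmax} we describe the min-max hypersurface when there are no local minimizers. In Section \ref{S:pinned} we show that a point with non-minimizing cones is pinned, and in Section \ref{S:generic} that generic metrics have no pinned points; Theorem \ref{T:A} follows. Finally, Theorem \ref{T:B} is proved in Section \ref{S:smoothing}.

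\section{Notation}\label{S:notation}

We refer to \cite{Mag,Si83} for geometric measure theory. Throughout, $M^{n+1}$ is as in Theorem \ref{T:A}; in particular it is orientable. Metrics are smooth, the space of metrics has the $C^\infty$ topology, and \emph{generic} refers to a residual subset.

We write $\C(M)$ for the space of Caccioppoli sets with the $L^1$ topology, $|E|$ for the volume, $P(E;U)$ for the perimeter in $U$, and $\partial E$ for the support of the perimeter measure. Inclusions are understood up to null sets. Recall that
\begin{equation}\label{E:submod}
P(E\cap F;U)+P(E\cup F;U)\leq P(E;U)+P(F;U).
\end{equation}
We also use the following terminology.
\begin{enumerate}[label=\alph*), leftmargin=1cm]
\item A \emph{path} is a continuous map $[0,1]\to\C(M)$. Its \emph{height} is the supremum of $P$ along it. Thus $W$ is the infimum of the heights of paths from $\emptyset$ to $M$.
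\item A \emph{minimal hypersurface} is the closure $\Si$ of a smooth embedded hypersurface $\reg\Si$, which is stationary as a multiplicity one varifold, and for which $\sing\Si=\Si\setminus\reg\Si$ has dimension at most $n-7$. Stability and index refer to variations with compact support in $\reg\Si$.
\item A \emph{minimal domain} is a set $\Om\in\C(M)$ such that $\partial\Om$ is a nonempty connected minimal hypersurface. Every closed connected minimal hypersurface in $M$ bounds one, since $H_n(M;\Z_2)=0$.
\item A set $E$ is \emph{minimizing in $U$} if $P(E;U)\le P(F;U)$ whenever $E\sd F\Subset U$. It is \emph{outer} (resp. \emph{inner}) \emph{minimizing in $U$} if this holds for those $F$ with $F\supset E$ (resp. $F\subset E$). For subsets of $\R^{n+1}$, omitting $U$ means that the property holds in every ball.
\item A \emph{tangent cone} of $\Om$ at $p$ is an $L^1_{loc}$ limit of the rescalings $r_j^{-1}\Om$, $r_j\to0$, in normal coordinates at $p$.
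\item For a function $w>0$ we set $g[w]=w^{2/n}g$. The perimeter of $E$ in this metric is $\int_{\partial^*E}w\,d\mH^n$.
\end{enumerate}

\section{Preliminaries}\label{S:prelim}

\subsection{Maximum principles}

\begin{theorem}[Ilmanen {\cite[Theorem A]{Il96}}]\label{T:Ilmanen}
If the supports of two stationary integral $n$-varifolds in an $(n+1)$-manifold meet in an $\mH^{n-2}$-null set, then they are disjoint. If such a varifold has connected support and $\mH^{n-2}$-null singular set, then its regular part is connected.
\end{theorem}

\begin{corollary}\label{C:cross}
Two connected minimal hypersurfaces with a common point $p$ either coincide, or cross transversally at common regular points arbitrarily close to $p$.
\end{corollary}
\begin{proof}
By Theorem \ref{T:Ilmanen}, there are common regular points arbitrarily near $p$. If the hypersurfaces $\Si_1,\Si_2$ are tangent at such a point, they are locally graphs whose difference solves a linear elliptic equation. If the difference is not identically zero, the Hopf lemma gives nearby zeros with nonzero gradient. Otherwise, unique continuation along the connected set $\reg\Si_1\setminus\sing\Si_2$ gives $\Si_1\subset\Si_2$, and likewise $\Si_2\subset\Si_1$.
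\end{proof}

\begin{lemma}\label{L:obstacle}
Let $\Si=\partial\Om$ have connected regular part, and be a minimal hypersurface near its singular set. Assume that the mean curvature vector of $\reg\Si$ points weakly into $\Om$. Let $Z\subset\Om$ minimize perimeter among subsets of $\Om$, in a small ball about each point of $\partial Z$. Then either $\partial Z\cap\Si=\emptyset$, or $\Si$ is minimal and $P(Z)\geq P(\Om)$.
\end{lemma}
\begin{proof}
The varifold $|\partial Z|$ minimizes area to first order in $\overline\Om\setminus\sing\Si$. Suppose it touches $\reg\Si$. The strong maximum principle of Solomon-White, in the form \cite[Theorem 4]{Wh10}, says that $\reg\Si$ is then minimal and is contained in this varifold with multiplicity at least one.

Otherwise $|\partial Z|$ is stationary away from $\sing\Si$. Comparison with $Z\setminus B_r$ gives $P(Z;B_r)\leq Cr^n$, so a cutoff argument shows that it is stationary in $M$. We conclude by applying Theorem \ref{T:Ilmanen} near $\sing\Si$.
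\end{proof}

\subsection{Tangent cones}

The next lemma goes back to Simon \cite{Si87} and Ilmanen \cite{Il96}. We include their argument for convenience.

\begin{lemma}\label{L:cones}
Let $\Om$ be a minimal domain whose boundary $\Si$ has finite index, and let $p\in\Si$. Then every varifold tangent cone at $p$ has multiplicity one. In particular, the tangent cones of $\Om$ are dilation invariant, and the perimeter measures converge along any blowup.
\end{lemma}
\begin{proof}
Write $|x|=\dist(x,p)$. Since $\Si$ is stable in a punctured ball $0<|x|\le r_0$, the compactness theorem of \cite{SS81} applies. Each tangent varifold is $m|C|$ for a stable minimal cone $C$, and the convergence is smooth, by $m$ ordered graphs, on compact subsets of the connected set $\reg C$. By the same theorem, there is $c>0$ such that each $C$ has a point $y$, $|y|=1$, for which $C\cap B_{2c}(y)$ is regular with $|A|\leq 1/(2c)$.

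Let $G$ be the set of $x\in\Si$, $0<|x|\le r_0$, such that $\Si\cap B_{c|x|}(x)$ is regular with $|A|\leq 1/(c|x|)$. For $x\in G$, let $\tau(x)$ be the smaller of $|x|$ and the distance from $x$ to the next point of $\Si$ along the normal line. If some $m\geq2$, then $\inf_G\tau/|x|=0$. We may then choose $x_j\to p$ in $G$ with
\[ \tau(x_j)/|x_j|\to0,\qquad \tau(x_j)/|x_j|\leq 2\tau(x)/|x|\quad\text{for all $x\in G$ with $|x|\geq|x_j|$.}\]
Blow up at the scales $|x_j|$. By the Harnack inequality, the normalized gap between the sheet through $x_j$ and its nearest neighbor converges to a positive Jacobi field $u$ on some $\reg C$, with $u(ty)\geq t/2$ for $t>1$.

The singular set of the link has zero capacity. So the link contains a smooth compact domain whose first Dirichlet eigenvalue for the Laplacian is $\alpha(\alpha+n-2)$, with $0\le\alpha<1$. Let $\psi\geq0$ be the eigenfunction, and $f(t)=t^{-\alpha}\int u(tz)\psi(z)\,dz$. As $\Delta_Cu\leq0$, we have $(t^{n-1+2\alpha}f')'\leq0$. Since $f>0$ near $t=0$, this forces $f'\leq0$. But the Harnack inequality gives $f(t)\geq c't^{1-\alpha}$ for $t>1$, a contradiction.
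\end{proof}

\subsection{Interpolation}

We need a scale invariant form of Pitts' interpolation \cite[3.8]{P81}; see also \cite[Lemma A.1]{ZZ}. It is proved in Appendix \ref{A:interp}.

\begin{lemma}\label{L:interp}
There is $C=C(M,g)$ with the following property. Let $E,F\in\C(M)$ and $\ell=|E\sd F|^{1/(n+1)}$. Then $E$ and $F$ are joined by a path of height at most $\max\{P(E),P(F)\}+C\ell^n$, whose members agree with $E$ outside the $C\ell$-neighborhood of $E\sd F$.
\end{lemma}

\subsection{Existence results}

\begin{theorem}[\cite{P81,SS81}; in this form \cite{CLS}]\label{T:minmax}
There are closed connected minimal hypersurfaces $\Si_i$ of index at most one, and positive integers $m_i$, such that $0<W=\sum_i m_i\mH^n(\Si_i)$.
\end{theorem}

\begin{theorem}[\cite{CMSW}]\label{T:CMSW}
Let $(N,g)$ be a closed oriented manifold of dimension $n+1\leq11$, and let $0\neq\alpha\in H_n(N;\Z)$. There are metrics $g_k\to g$ such that every $g_k$-minimizing integral current in $\alpha$ is a sum of disjoint, smooth, embedded hypersurfaces with integer multiplicities.
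\end{theorem}

\section{The min-max domain}\label{S:minmax}

In this section we show that, in the absence of local minimizers, the width is attained with multiplicity one. Arguments of this kind go back to Calabi-Cao \cite{CC}; see also \cite{MR,LW1}.

\begin{definition}
A metric is \emph{free} if no minimal domain is outer minimizing in a neighborhood of its boundary.
\end{definition}

By taking complements, the same then holds with `inner' in place of `outer'.

\begin{lemma}\label{L:descend}
Let $g$ be free and let $\Om$ be a minimal domain. If $E\subset\Om$ and $P(E)<P(\Om)$, then for any $a>P(E)$ there is a path from $E$ to $\emptyset$ of height at most $a$.
\end{lemma}
\begin{proof}
Consider the compact set $\mathcal K=\{F\subset\Om:P(F)\leq P(E)\}$, and the subset $\mathcal K'$ of those $F\in\mathcal K$ which are joined to $E$ by a path of height at most $a$. By Lemma \ref{L:interp}, $\mathcal K'$ is open and closed in $\mathcal K$. Hence $P$ has a minimizer $Z$ on $\mathcal K'$, and $Z$ minimizes among all subsets of $\Om$ which are $L^1$-close to it.

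Suppose $Z\neq\emptyset$. As $P(Z)<P(\Om)$, Lemma \ref{L:obstacle} gives $\partial Z\cap\partial\Om=\emptyset$, so $Z$ is minimizing in a neighborhood of $\partial Z$. A component of $\partial Z$ bounds a minimal domain, which near its boundary agrees with $Z$ or $M\setminus Z$. This contradicts freeness.
\end{proof}

\begin{proposition}\label{P:domain}
If $g$ is free, there is a minimal domain $\Om$ with $P(\Om)=W$, whose boundary has index at most one. Moreover,
\begin{equation}\label{E:star}
\text{no path of height less than $W$ joins a subset of $\Om$ to a superset of $\Om$.}
\end{equation}
\end{proposition}
\begin{proof}
Let $\Om$ be bounded by the hypersurface $\Si_1$ of Theorem \ref{T:minmax}, so $P(\Om)\leq W$. By freeness, there are sets $E^-\subset\Om\subset E^+$, arbitrarily close to $\Om$, with $P(E^\pm)<P(\Om)$. Apply Lemma \ref{L:descend} to $E^-\subset \Om$ and to $M\setminus E^+\subset M\setminus\Om$, and join $E^-$ to $E^+$ by Lemma \ref{L:interp}. This shows that $W\leq P(\Om)$. Lemma \ref{L:descend} would also extend a path violating (\ref{E:star}) to a path from $\emptyset$ to $M$ of height less than $W$.
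\end{proof}

We call such an $\Om$ a \emph{min-max domain}. Its complement is one as well.

\section{Pinned singularities}\label{S:pinned}

In this section we turn the failure of minimality at one point into a minimizing property.

\begin{definition}\label{D:pinned}
Let $\ep>0$. A set $\Om\in\C(M)$ is \emph{$\ep$-pinned at $p$} if:
\begin{enumerate}[label=(P\arabic*)]
\item the varifold $|\partial\Om|$ is stationary, and $P(\Om)\leq 1/\ep$;
\item for each $0<r\leq\ep$ there is $Y$ with $Y\sd\Om\subset B_r(p)$ and $P(Y)\leq P(\Om)-\ep r^n$;
\item whenever $s>0$ and $A\in\C(M)$ satisfy
\begin{equation}\label{E:close}
|(A\sd\Om)\cap B_r(p)|<\ep r^{n+1}\quad\text{for all } r\geq s,
\end{equation}
we have $P(A)\geq P(\Om)-s^n/\ep$.
\end{enumerate}
We say that $\Om$ is \emph{pinned at $p$} if this holds for some $\ep>0$.
\end{definition}

\subsection{Opening a bubble}

If the tangent cone is not unique, the competitors at different scales need not resemble each other. We first show that they can still be joined into a continuous family.

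\begin{proposition}\label{P:bubble}
Let $\Om$ be a minimal domain whose boundary has finite index. Suppose that no tangent cone of $\Om$ at $p\in\partial\Om$ is inner minimizing. Then there are $\ka,r_0>0$ and a continuous family $\{Y_r\}_{0\leq r\leq r_0}$ with
\[ Y_r\sd\Om\subset B_r(p),\qquad P(Y_r)\leq P(\Om)-\ka r^n, \]
such that $Y_r\subset\Om$ whenever $r$ is an integer power of $2$.
\end{proposition}

\begin{proof}
Call $Y$ a \emph{competitor for $\Om$ in $B_r$} if $\Om\setminus B_r\subset Y\subset\Om$, and define its \emph{gain} as $G(Y)=P(\Om)-P(Y)$. We use the same terms for cones, computing both perimeters in a larger ball. Let $Z_r$ be a competitor for $\Om$ in $B_r(p)$ with maximal gain.

\vspace{.2cm}
\noindent\textbf{Step 1:} \textit{Convergence of competitors.}
Let $r_j\to0$ and $\Om_j=r_j^{-1}\Om\to E$; we pass to subsequences freely. We claim that each competitor $Y$ for $E$ in $B_\la$ is a limit of competitors $Y_j$ for $\Om_j$ in $B_\la$, with $\liminf G(Y_j)\geq G(Y)$.

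After a slight dilation and a diagonal argument, we may assume that $Y=E$ outside $B_{\la'}$, where $\la'<\la$. Choose a typical radius $\sigma\in(\la',\la)$, so that $\mH^n((\Om_j\sd E)\cap\partial B_\sigma)\to0$. Let $Y_j$ equal $\Om_j\cap Y$ in $B_\sigma$, and $\Om_j$ elsewhere. By (\ref{E:submod}),
\[ G(Y_j)\geq P(\Om_j\cup Y;B_\sigma)-P(Y;B_\sigma)-o(1). \]
Since $\Om_j\cup Y\to E$, the claim follows from lower semicontinuity.

Conversely, the gain is upper semicontinuous along any convergent sequence of competitors, by Lemma \ref{L:cones}. So maximizers converge to maximizers, and their gains converge. As no tangent cone is inner minimizing, there is $\ka_0>0$ with $G(Z_r)\geq\ka_0r^n$ for all small $r$.

\vspace{.2cm}
\noindent\textbf{Step 2:} \textit{Joining two maximizers of a cone.}
Let $Y,Y'$ have maximal gain for a tangent cone $E$ in $B_1$, and consider $Y\cap\la Y'$ for $0<\la\leq1$. By (\ref{E:submod}) and the maximality of $Y$,
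\[ G(Y\cap\la Y')\geq G(\la Y')+G(Y)-G(Y\cup\la Y')\geq\la^n\ka_0. \]
Also $Y\cap\la Y'=Y\setminus\la(E\setminus Y')$, so that
\[ G(Y\cap\la Y')\geq G(Y)-\la^nP(E\setminus Y')\geq\ka_0-2\la^nP(E;B_2). \]
Hence the gain is at least some $\ka_1\in(0,\ka_0]$, which depends only on $\ka_0$ and the density at $p$. Exchanging $Y$ and $Y'$, we obtain a path of competitors from $Y$ through $Y\cap Y'$ to $Y'$, with gain at least $\ka_1$.

\vspace{.2cm}
\noindent\textbf{Step 3:} \textit{For all small $r$, the sets $Z_r$ and $Z_{r/2}$ are joined by a path of height at most $P(\Om)-2^{-n-1}\ka_1r^n$, whose members agree with $\Om$ outside $B_{2r}(p)$.}

Suppose this fails along $r_j\to0$. After rescaling, $Z_{r_j}$ and $Z_{r_j/2}$ converge to maximizers $Y$ and $Y''$ for some $E$, in $B_1$ and $B_{1/2}$ respectively. Dilate $Y$ to $\frac12Y$, and join $\frac12Y$ to $Y''$ by Step 2. This is a path of competitors with gain at least $2^{-n}\ka_1$. Choose finitely many of its members, with consecutive ones at $L^1$ distance less than $\de$, and approximate them by Step 1; at the ends use $Z_{r_j}$ and $Z_{r_j/2}$. Lemma \ref{L:interp} joins the resulting sets at an extra cost $C\de^{n/(n+1)}r_j^n$. For small $\de$ and large $j$ this gives the required path, a contradiction.

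\vspace{.2cm}
Finally, for small $r=2^{-k}$ we parametrize the path from $Z_{r/2}$ to $Z_r$ by $[2r,4r]$, and we set $Y_0=\Om$.
\end{proof}

\subsection{The minimizing property}

\begin{proposition}\label{P:pinned}
Let $g$ be free and let $\Om$ be a min-max domain. Suppose that no tangent cone of $\Om$ at $p\in\partial\Om$ is inner minimizing, and none is outer minimizing. Then $\Om$ is pinned at $p$.
\end{proposition}

\begin{proof}
Let $Y_r$ and $\ka$ be given by Proposition \ref{P:bubble}, and set $\eta=2^{-n-2}\ka$. All balls are centered at $p$. Properties (P1) and (P2) are clear for small $\ep$.

By Lemma \ref{L:cones} and lower semicontinuity, a blowup argument gives $\ep_1>0$ and $r_1=2^{-k}\leq r_0$ such that
\begin{equation}\label{E:lsc}
P(A;B_\sigma)\geq P(\Om;B_\sigma)-\eta R^n
\end{equation}
whenever $R\leq r_1$, $\sigma\in[R,2R]$ and $|(A\sd\Om)\cap B_{2R}|\leq\ep_1R^{n+1}$.

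Now let $A$ and $s$ satisfy (\ref{E:close}). We take $\ep$ small, independently of $A$ and $s$. We may assume $P(A)\leq W$, and also $s\le r_1$, since otherwise $s^n/\ep\geq W$. For each power $R$ of $2$ with $s\leq R\leq r_1$, the coarea formula gives a typical radius $\sigma_R\in(R,2R)$ with $\mH^n((A\sd\Om)\cap\partial B_{\sigma_R})\leq2^{n+1}\ep R^n$. Define
\[ X(R,r)=(Y_r\cap B_{\sigma_R})\cup(A\setminus B_{\sigma_R}),\qquad R/2\leq r\leq R. \]
Using (\ref{E:lsc}), we find
\begin{equation}\label{E:slack}
\begin{split}
P(X(R,r))&\leq P(A)-P(A;B_{\sigma_R})+P(\Om;B_{\sigma_R})-\ka r^n+2^{n+1}\ep R^n\\
&\leq P(A)-2\eta R^n.
\end{split}
\end{equation}
We join these paths together by Lemma \ref{L:interp}, as follows.
\begin{itemize}
\item The sets $Y_{r_1}$ and $X(r_1,r_1)$ have perimeter at most $W-2\eta r_1^n$, and differ in volume by at most $|A\sd\Om|\leq C\ep$. They are joined with height at most $W-\eta r_1^n$.
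\item If $R/2\geq s$, the sets $X(R,R/2)$ and $X(R/2,R/2)$ differ in volume by at most $\ep(2R)^{n+1}$. By (\ref{E:slack}), they are joined with height at most $P(A)$.
\item For the last value $R<2s$, the set $X(R,R/2)$ agrees with $A$ outside $B_{4s}$. They are joined with height at most $P(A)+Cs^n$.
\end{itemize}
Thus the subset $Y_{r_1}$ of $\Om$ is joined to $A$ with height at most $\max\{W-\eta r_1^n,\,P(A)+Cs^n\}$. The same construction for the complements joins $A$ to a superset of $\Om$, with a bound of the same form. By (\ref{E:star}) we must have $P(A)+Cs^n\geq W$, which gives (P3).
\end{proof}

\section{Generic absence of pinned singularities}\label{S:generic}

This section is devoted to the following result, which does not involve min-max theory.

\begin{theorem}\label{T:generic}
For a generic metric, no set in $\C(M)$ is pinned at any point.
\end{theorem}

We begin with some remarks. Let $\Om$ be $\ep$-pinned at $p$, and write $|x|=\dist(x,p)$. If $c=c(\ep,M,g)>0$ is small, then
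\begin{equation}\label{E:admissible}
|B_{c|x|}(x)\cap B_r(p)|\leq\tfrac12\ep r^{n+1}\quad\text{for all $x\neq p$ and $r>0$.}
\end{equation}
Letting $s\to0$ in (P3), we see that $\Om$ is minimizing in each ball $B_{c|x|}(x)$. Hence $\partial\Om$ is a minimal hypersurface, and $p\in\partial\Om$ by (P2). The compactness theorem for minimizers and the monotonicity formula show that the perimeter measures converge along any blowup at $p$. The tangent cones are locally minimizing away from the origin and, by (P2), they are not minimizing.

\subsection{Rounding a corner}

\begin{lemma}\label{L:corner}
Let $E,E'\subset\R^{n+1}$ be cones whose boundaries are nonempty minimal hypersurfaces, and let $e\in\R^{n+1}$. Assume that $E$ is not a half-space, $E'\neq\R^{n+1}\setminus E$, and $E'+e\neq E$. Then for any $c,K>0$ there is a ball $B\Subset B_{c|x|}(x)$, $x\neq0$, such that:
\begin{enumerate}[label=(\roman*)]
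\item $\partial E$ and $\partial E'+e$ are regular and transverse near $\overline B$;
\item some diffeomorphism supported in $B$ decreases the perimeter of $E\cap(E'+e)$ by more than $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first find a point $y\in\reg\partial E$, $y\neq0$, near which $\partial E$ and $\partial E'+\tau e$ cross for all small $\tau>0$. If $E'\neq E$, then $\partial E'\neq\partial E$. Both contain the origin, so by Corollary \ref{C:cross} they cross transversally at some $y$.

If $E'=E$, consider the Jacobi field $v=\nu\cdot e$ on the connected set $\reg\partial E$, where $\nu$ is the outer normal. It is not identically zero, since $E+e\neq E$. We claim that it has a zero. Otherwise, as $v$ is homogeneous of degree zero, we may test $\Delta v+|A|^2v=0$ on the link with $\phi^2/v$ to get $\int|A|^2\phi^2\leq\int|\nabla\phi|^2$. The singular set of the link has zero capacity, so $A\equiv0$, and $E$ would be a half-space. By the Hopf lemma there is now a point $y$ with $v(y)=0$ and $\nabla v(y)\neq0$. Near $y$, the translate $\partial E+\tau e$ is the normal graph of a function $\tau v+O(\tau^2)$, with the error measured in $C^2$.

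In both cases we can fix a small ball $B'\Subset B_{c|y|}(y)$ about $y$ with the following property. For small $\tau>0$, the boundary of $I_\tau=E\cap(E'+\tau e)$ in $B'$ consists of two smooth minimal sheets. They meet along a submanifold $\Gamma_\tau$, which converges as $\tau\to0$ to an $(n-1)$-dimensional submanifold through $y$. The angle $\theta$ between their outer normals stays away from $\pi$, and $\theta\geq c_1\tau$.

Let $X=-\xi\,\nu(y)$, where $\xi\geq0$ is a cutoff function in $B'$ with $\xi(y)=1$. The sum of the outer conormals $\mu_1,\mu_2$ of the sheets has length $2\sin(\theta/2)$, and points along the bisector of their outer normals. Hence the first variation of $P(I_\tau)$ along $X$ is
\[ \int_{\Gamma_\tau}X\cdot(\mu_1+\mu_2)\leq-c_2\tau. \]
The second derivative of the perimeter along the flow of $X$ is bounded independently of $\tau$. Flowing for a time proportional to $\tau$ therefore decreases the perimeter by at least $c_3\tau^2$.

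Now dilate by $1/\tau$. Then $I_\tau$ becomes $E\cap(E'+e)$, and the decrease becomes $c_3\tau^{2-n}$, which exceeds $K$ for small $\tau$.
\end{proof}

\subsection{Proof of Theorem \ref{T:generic}}

It suffices to show, for each small $\ep>0$, that the set $\mathcal B_\ep$ of metrics admitting an $\ep$-pinned pair $(\Om,p)$ is closed and has empty interior.

\subsection*{Step 1: Compactness}
Let $g_j\to g$, and let $(\Om_j,p_j)$ be $\ep$-pinned for $g_j$. A subsequence converges to some $(\Om,p)$. For fixed $A$ and $s$, condition (\ref{E:close}) is open in $(g,\Om,p)$. Applying (P3) for $\Om_j$ with $A=\Om$, and then letting $s\to0$, we obtain $P_g(\Om)\geq\limsup P_{g_j}(\Om_j)$. Hence the perimeters converge, and so do the varifolds. It follows that (P1), (P2) and (P3) pass to the limit, and $\mathcal B_\ep$ is closed.

The density $\Theta(\Om,p)$ of $\partial\Om$ at $p$ is upper semicontinuous under this convergence. Therefore
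\[ \Gamma(g)=\{(\Om,p,\theta):\ \Om\text{ is $\ep$-pinned at $p$ for $g$},\ 0\leq\theta\leq\Theta(\Om,p)\} \]
defines an upper semicontinuous map with compact values.

Suppose that $\mathcal B_\ep$ has nonempty interior. By Fort's theorem \cite{Fo}, such a map from a Baire space to a metric space is also lower semicontinuous on a residual set. Fix an interior point $g$ of $\mathcal B_\ep$ in this set, and an $\ep$-pinned pair $(\Om,p)$ for $g$. Then for \emph{every} sequence $g_j\to g$ there are, for large $j$, $\ep$-pinned pairs for $g_j$ with
\begin{equation}\label{E:persist}
\Om_j\to\Om,\qquad p_j\to p,\qquad\Theta(\Om_j,p_j)\to\Theta(\Om,p).
\end{equation}

\subsection*{Step 2: A monotone perturbation}
Let $\Si$ be the component of $\partial\Om$ containing $p$. Choose $q\in\reg\Si$, $q\neq p$, and a small ball $B_*$ about $q$. Near $B_*$, let $d$ be the signed distance to $\Si$, negative in $\Om$. Fix $0\leq\zeta\in C_c^\infty(B_*)$ with $\zeta(q)>0$. Let $t_j\searrow0$ and
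\[ g_j=g[1-t_j\zeta d]. \]
Write $P_j$ for the $g_j$-perimeter, and take $(\Om_j,p_j)$ as in (\ref{E:persist}). The weight $1-t_j\zeta d$ equals $1$ on $\partial\Om$, and is at least $1$ in $\Om$. Hence $(P_j-P)(\Om\cup\Om_j)\leq(P_j-P)(\Om_j)$. With $I_j=\Om\cap\Om_j$, it follows from (\ref{E:submod}) that
\begin{equation}\label{E:swap}
P(I_j)+P_j(\Om\cup\Om_j)\leq P(\Om)+P_j(\Om_j).
\end{equation}

Set $\ep'=3^{-n-1}\ep/4$. Let $r_j$ be the least number $r\geq\dist(p,p_j)$ such that
\begin{equation}\label{E:rj}
|(\Om\sd\Om_j)\cap B_\rho(p)|\leq\ep'\rho^{n+1}\quad\text{for all }\rho\geq r.
\end{equation}
Then $r_j\to0$. For $\rho\geq r_j$, the $g_j$-ball of radius $\rho$ about $p_j$ lies in $B_{3\rho}(p)$. So (P3) for $\Om_j$ applies to $\Om\cup\Om_j$, and gives $P_j(\Om\cup\Om_j)\geq P_j(\Om_j)-r_j^n/\ep$. By (\ref{E:swap}), $P(I_j)\leq P(\Om)+r_j^n/\ep$. Combining this with (P3) for $\Om$ and (\ref{E:admissible}), we conclude that
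\begin{equation}\label{E:almostmin}
P(A)\geq P(I_j)-2r_j^n/\ep\quad\text{whenever $A\sd I_j\subset B_{c|x|}(x)$ for some $x\neq p$.}
\end{equation}

\subsection*{Step 3: We have $r_j>0$ for large $j$}
If $r_j=0$, then $p_j=p$, and $I_j$ is locally minimizing away from $p$ by (\ref{E:almostmin}). Thus $\partial\Om$ and $\partial\Om_j$ cannot cross transversally. Both are $g$-minimal outside $\overline{B_*}$, and $\Si\setminus\overline{B_*}$ is connected. By Corollary \ref{C:cross}, $\partial\Om_j$ contains $\Si\setminus\overline{B_*}$.

By Allard's theorem, for large $j$ the hypersurface $\partial\Om_j$ is, near $\overline{B_*}$, the graph of a smoothly small function $u_j$ over a disk $D\subset\Si$ slightly larger than $\Si\cap B_*$. We have just seen that $u_j=0$ near $\partial D$. The $g_j$-mean curvature of $\Si$ is $-t_j\zeta$, so $L_ju_j=-t_j\zeta$ for a linear elliptic operator $L_j$ close to the Jacobi operator. As $B_*$ is small, the strong maximum principle gives $u_j>0$ throughout $D$, a contradiction.

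\subsection*{Step 4: Blowing up}
Rescale by $1/r_j$ about $p$, noting that $g_j=g$ near $p$. Along a subsequence, $\Om$ converges to a tangent cone $E$, the points $p_j$ converge to some $e$ with $|e|\leq1$, and $\Om_j$ converges to a set which we write as $E'+e$. As in the remarks after Theorem \ref{T:generic}, the perimeter measures converge, and the convergence is smooth at regular points.

The set $E'$ is a cone. Indeed, for fixed small $\rho$, the area ratio of $\partial\Om_j$ in $B_\rho(p_j)$ tends to that of $\partial\Om$ in $B_\rho(p)$, which is close to $\Theta(\Om,p)$. By (\ref{E:persist}) and the monotonicity formula, every area ratio of $\partial E'$ about the origin therefore equals $\Theta(\Om,p)$.

We check the hypotheses of Lemma \ref{L:corner}. The cone $E$ is not minimizing, so it is not a half-space. Passing to the limit in (\ref{E:rj}), we get $|(E\sd E')\cap B_1|\leq\ep'$, so $E'\neq\R^{n+1}\setminus E$. Suppose that $E'+e=E$. Then (\ref{E:rj}) is strict at $\rho=r_j$ for large $j$, so $r_j=\dist(p,p_j)$ and $|e|=1$. But then $E$ is a cone with vertex $e\neq 0$, and it is minimizing near $e$. By scaling, $E$ is minimizing, which is false.

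Now apply Lemma \ref{L:corner} with $K=3/\ep$. In the resulting ball the two boundaries converge smoothly and are transverse. So for large $j$ the same diffeomorphism, scaled back to $M$, decreases $P(I_j)$ by more than $2r_j^n/\ep$. This contradicts (\ref{E:almostmin}), and completes the proof. \qed

\subsection{Proof of Theorem \ref{T:A}}

Let $g$ be as in Theorem \ref{T:generic}. If $g$ is not free, some minimal domain is outer minimizing near its boundary. It is stable, since it suffices to test the second variation with nonnegative functions. By Lemma \ref{L:cones}, and Step 1 of Proposition \ref{P:bubble} applied to its complement, all of its tangent cones are outer minimizing.

Now let $g$ be free, and let $\Om$ be a min-max domain. Suppose there is a point $p\in\partial\Om$ with no inner minimizing tangent cone, and a point $q\in\partial\Om$ with no outer minimizing tangent cone. Proposition \ref{P:pinned} and the choice of $g$ imply $p\neq q$.

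We then use two disjoint deformations, as in \cite{CLS}. Proposition \ref{P:bubble}, applied to $\Om$ at $p$ and to $M\setminus\Om$ at $q$, gives a continuous family $\Om_{r,\rho}$, $0\leq r,\rho\leq r_1=2^{-k}$, with
\[ P(\Om_{r,\rho})\leq W-\ka(r^n+\rho^n),\qquad\Om_{r_1,0}\subset\Om\subset\Om_{0,r_1}. \]
The path along $r+\rho=r_1$ contradicts (\ref{E:star}). Hence one of $\Om$ and $M\setminus\Om$ has an outer minimizing tangent cone at every boundary point. \qed

\section{Smoothing in dimensions at most eleven}\label{S:smoothing}

In this section $n+1\leq11$. Let $\mathcal S$ be the set of metrics which admit a smooth, closed, embedded, nondegenerate minimal hypersurface. It is open by the implicit function theorem. If $g$ admits any smooth closed embedded minimal hypersurface $\Si$, then $g\in\overline{\mathcal S}$: as in \cite{IMN}, a weight equal to $1+\de\dist_\Si^2$ near $\Si$ keeps $\Si$ minimal and shifts its Jacobi operator by a constant.

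The strategy below is to smooth a minimizing problem near the singular set, and to absorb the error conformally on the regular part. It is used in \cite{CLS,Ric}; we need a one-sided version.

\begin{lemma}\label{L:localCMSW}
Suppose that $F$ is minimizing in a neighborhood of $\partial F\neq\emptyset$. Then there are metrics $g_k\to g$, and smooth closed embedded $g_k$-minimal hypersurfaces with integer multiplicities, which converge to $|\partial F|$ as varifolds.
\end{lemma}
\begin{proof}
We may treat the components of $\partial F$ separately, so assume that there is only one. Let $\psi\geq0$ be smooth and vanish exactly on $\partial F$. After replacing $g$ by $g[1+\de\psi]$, with $\de$ arbitrarily small, $F$ is the unique minimizer in a compact connected neighborhood $N$ of $\partial F$ with smooth boundary.

Give the double $\widehat N$ of $N$ a metric which equals $g$ near $\partial F$, is at least $g$ on $N$, and is a large multiple of a fixed metric outside a compact subset of the interior of $N$. By the monotonicity formula, any minimizer $T$ in the class of $\partial F$ in $\widehat N$ is supported in the interior of $N$. Since $\widehat N$ retracts onto $N$, $T$ is the boundary of $\chi_F+m$, for an integer valued $BV$ function $m$ vanishing near $\partial N$. Its mass is at least
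\[ \sum_{i\in\Z}P(\{\chi_F+m\geq i\};N)\geq P(F), \]
with equality only if $m=0$. So $\partial F$ is the unique minimizer, and its class is nonzero. The smooth minimizers given by Theorem \ref{T:CMSW} therefore converge to $\partial F$, as varifolds and in Hausdorff distance. We transfer the perturbations of the metric to $M$ with a cutoff function.
\end{proof}

\begin{proposition}\label{P:smooth}
Let $\Om$ be a minimal domain which is outer minimizing in an open set $U\supset\sing\partial\Om$. Then $g\in\overline{\mathcal S}$.
\end{proposition}

\begin{proof}
Let $\Si=\partial\Om$. Choose a smooth function $\chi:\reg\Si\to[0,1]$, $\chi\not\equiv1$, which equals $1$ near $\sing\Si$ and vanishes outside a compact subset of $U$. Near the compact set $\spt(1-\chi)\subset\reg\Si$ we use Fermi coordinates $(y,d)$, with $d>0$ outside $\Om$ and level set metrics $g_d$. Let $\zeta\geq0$ be supported in this chart, with $\zeta=1$ near $\spt(1-\chi)$.

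\vspace{.2cm}
\noindent\textbf{Step 1:} \textit{Stabilizing the regular part.}
On a thin closed neighborhood $N$ of $\Si$, define $\Pi(y,d)=(y,\chi(y)d)$, extended by the identity where $\chi=1$. As $\Si$ is minimal, the volume form of $g_d$ is $1+O(d^2)$ times that of $g_0$. On a hyperplane with unit conormal $(\xi,\tau)$, the Jacobian of $\Pi$ is therefore
\[ J=(1+O(d^2))\left(|\chi\xi-\tau d\,\nabla\chi|^2_{g_{\chi d}}+\tau^2\right)^{1/2}. \]
We have $|g_{\chi d}-g_d|\leq C(1-\chi)|d|$. Also $|\nabla\chi|^2\leq C(1-\chi)$, since $1-\chi$ is smooth and nonnegative, and so $2|d||\xi||\nabla\chi|\leq\frac12(1-\chi)|\xi|^2+Cd^2$. It follows that $J\leq1+C_0\zeta d^2$ on $N$, if $N$ is thin enough.

Let $\psi\geq0$ be smooth and vanish exactly on $\Si$. Fix $\de>0$, and set
\[ g'=g[1+\de\psi],\qquad\hat g=g'[1+C_0\zeta d^2]. \]
If $\Om\subset F\subset\Om\cup N$, then $\Pi_\#\partial F$ is the boundary of $\Om\cup\Pi(F\setminus\Om)$, which is an outer competitor for $\Om$ in $U$. Hence
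\[ P_{\hat g}(F)\geq P_g(\Om)+\de\int_{\partial^*F}\psi\,d\mH^n. \]
Thus $\Om$ is the unique $\hat g$-minimizer among such $F$.

\vspace{.2cm}
\noindent\textbf{Step 2:} \textit{Pushing off the obstacle.}
For small $t>0$, let $F_t$ minimize the $\hat g[1-t\zeta d]$-perimeter in the same class. By Step 1, $F_t\to\Om$ as $t\to0$, with convergence of perimeters. We may remove from $F_t$ any ball disjoint from $\Om$, so the usual lower volume density bound holds in such balls. Hence $\partial F_t$ lies in the interior of $N$ for small $t$.

In the metric $\hat g[1-t\zeta d]$, the mean curvature vector of $\Si$ is $t\zeta\nu\not\equiv0$, where $\nu$ is the outer normal. Lemma \ref{L:obstacle}, applied to the complements, shows that $\partial F_t\cap\Si=\emptyset$. So $F_t$ is minimizing near its boundary.

\vspace{.2cm}
\noindent\textbf{Step 3:} \textit{Returning to the original metric.}
By Lemma \ref{L:localCMSW} and a diagonal argument, there are $\hat g_k\to\hat g$ and smooth embedded $\hat g_k$-minimal hypersurfaces $\Si_k$ converging to $|\Si|$. By Allard's theorem, the convergence is smooth and single-sheeted near $\spt\zeta$.

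Set $g_k=\hat g_k[(1+C_0\zeta d^2)^{-1}]$, so that $g_k\to g'$. The $g_k$-mean curvature $H_k$ of $\Si_k$ is supported in $\spt\zeta$. It tends to zero smoothly, because $\Si$ is $g'$-minimal. Hence there are functions $\varphi_k\to0$ in $C^\infty(M)$ with $\varphi_k=0$ and $\partial_\nu\varphi_k=-H_k$ along $\Si_k$. Then $\Si_k$ is minimal for $g_k[1+\varphi_k]$. So $g'\in\overline{\mathcal S}$, and we conclude by letting $\de\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:B}]
The set $\overline{\mathcal S}\setminus\mathcal S$ is nowhere dense. Take $g$ outside this set, and as in Theorem \ref{T:generic}. If $g\in\mathcal S$, then (a) holds, so assume $g\notin\overline{\mathcal S}$. By Proposition \ref{P:smooth}, no minimal domain is outer minimizing near its singular set. In particular $g$ is free, and the proof of Theorem \ref{T:A} gives a min-max domain $\Om$ with all the properties in (b), except possibly stability.

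Suppose that $\Si=\partial\Om$ is unstable. Then some nonnegative normal variation, with compact support in $\reg\Si$, has negative second variation. It generates a flow $\Phi_t$, supported away from $\sing\Si$, such that $\Phi_t(\Om)$ increases with $t$ and $P(\Phi_t(\Om))\leq W-\ka t^2$ for $|t|\leq t_0$. Take a neighborhood $U$ of $\sing\Si$ which is disjoint from the support of the flow. There is a set $A$ with $A\sd\Om\Subset U$ and $P(A)<W$.

Join $\Phi_{-t_0}(\Om)$ to $\Phi_{-t_0}(A)$ by Lemma \ref{L:interp}, follow $\Phi_t(A)$ up to $t=t_0$, and join $\Phi_{t_0}(A)$ to $\Phi_{t_0}(\Om)$. If $|U|$ is small enough, this path has height less than $W$. This contradicts (\ref{E:star}).
\end{proof}

\appendix

\section{Proof of the interpolation lemma}\label{A:interp}

\begin{proof}[Proof of Lemma \ref{L:interp}]
We may assume $\ell>0$. Let $\rho=c\ell$, where $c=c(M,g)$ is so small that $4\rho$ is less than the injectivity radius. Take a maximal $\rho$-separated set $\{x_i\}$. By the coarea formula, there are radii $\rho_i\in(\rho,2\rho)$ such that the spheres $\partial B_{\rho_i}(x_i)$ carry no perimeter of $E$ or $F$, and
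\[ \sum_i\mH^n\big((E\sd F)\cap\partial B_{\rho_i}(x_i)\big)\leq C|E\sd F|/\rho\leq C\ell^n. \]
The cells $Q_i=B_{\rho_i}(x_i)\setminus\bigcup_{j<i}B_{\rho_j}(x_j)$ partition $M$. For a set $I$ of indices, let $E_I$ equal $F$ on the cells $Q_i$, $i\in I$, and $E$ on the others. Then
\[ P(E_I)\leq P(E)+\sum_{i\in I}\big(P(F;Q_i)-P(E;Q_i)\big)+C\ell^n. \]
Ignore the cells on which $E=F$. Add the remaining indices to $I$ one at a time, beginning with those for which $P(F;Q_i)\leq P(E;Q_i)$. The sum first decreases and then increases, so $P(E_I)\leq\max\{P(E),P(F)\}+C\ell^n$ at every stage.

It remains to pass continuously from $E_I$ to $E_{I\cup\{i\}}$. Let $G_s=Q_i\cap B_s(x_i)$. We follow $E_I\setminus G_s$ as $s$ increases from $0$ to $2\rho$, and then $E_{I\cup\{i\}}\setminus G_s$ as $s$ decreases to $0$. The boundary of $G_s$ lies in boundedly many spheres of radius at most $2\rho$, so this adds at most $P(G_s)\leq C\ell^n$ to the perimeter.
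\end{proof}

\begin{thebibliography}{99}

\bibitem{A65} F. Almgren, \emph{The theory of varifolds}, mimeographed notes, Princeton, 1965.

\bibitem{CC} E. Calabi and J. Cao, \emph{Simple closed geodesics on convex surfaces}, J. Differential Geom. 36 (1992), 517--549.

\bibitem{CLS} O. Chodosh, Y. Liokumovich and L. Spolaor, \emph{Singular behavior and generic regularity of min-max minimal hypersurfaces}, Ars Inven. Anal. (2022), Paper No. 2.

\bibitem{CMS} O. Chodosh, C. Mantoulidis and F. Schulze, \emph{Generic regularity for minimizing hypersurfaces in dimensions 9 and 10}, arXiv:2302.02253.

\bibitem{CMSW} O. Chodosh, C. Mantoulidis, F. Schulze and Z. Wang, \emph{Generic regularity for minimizing hypersurfaces in dimension 11}, arXiv:2506.12852.

\bibitem{Fo} M. K. Fort, \emph{Points of continuity of semi-continuous functions}, Publ. Math. Debrecen 2 (1951), 100--102.

\bibitem{Ric} \emph{Generic existence of a smooth minimal hypersurface under positive Ricci curvature in dimensions 9, 10, and 11}, preprint, arXiv:2612.24833.

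\bibitem{HS85} R. Hardt and L. Simon, \emph{Area minimizing hypersurfaces with isolated singularities}, J. Reine Angew. Math. 362 (1985), 102--129.

\bibitem{Il96} T. Ilmanen, \emph{A strong maximum principle for singular minimal hypersurfaces}, Calc. Var. Partial Differential Equations 4 (1996), 443--467.

\bibitem{IMN} K. Irie, F. C. Marques and A. Neves, \emph{Density of minimal hypersurfaces for generic metrics}, Ann. of Math. 187 (2018), 963--972.

\bibitem{LW1} Y. Li and Z. Wang, \emph{Generic regularity of minimal hypersurfaces in dimension 8}, arXiv:2012.05401.

\bibitem{LW2} Y. Li and Z. Wang, \emph{Minimal hypersurfaces for generic metrics in dimension 8}, arXiv:2205.01047.

\bibitem{Liu} Z. Liu, \emph{Stationary one-sided area-minimizing hypersurfaces with isolated singularities}, preprint, 2019.

\bibitem{Mag} F. Maggi, \emph{Sets of finite perimeter and geometric variational problems}, Cambridge University Press, 2012.

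\bibitem{MR} L. Mazet and H. Rosenberg, \emph{Minimal hypersurfaces of least area}, J. Differential Geom. 106 (2017), 283--316.

\bibitem{P81} J. Pitts, \emph{Existence and regularity of minimal surfaces on Riemannian manifolds}, Princeton University Press, 1981.

\bibitem{SS81} R. Schoen and L. Simon, \emph{Regularity of stable minimal hypersurfaces}, Comm. Pure Appl. Math. 34 (1981), 741--797.

\bibitem{Si83} L. Simon, \emph{Lectures on geometric measure theory}, Australian National University, 1983.

\bibitem{Si87} L. Simon, \emph{A strict maximum principle for area minimizing hypersurfaces}, J. Differential Geom. 26 (1987), 327--335.

\bibitem{Sm93} N. Smale, \emph{Generic regularity of homologically area minimizing hypersurfaces in eight dimensional manifolds}, Comm. Anal. Geom. 1 (1993), 217--228.

\bibitem{Wa} Z. Wang, \emph{Deformations of singular minimal hypersurfaces I, isolated singularities}, arXiv:2011.00548.

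\bibitem{Wh10} B. White, \emph{The maximum principle for minimal varieties of arbitrary codimension}, Comm. Anal. Geom. 18 (2010), 421--432.

\bibitem{ZZ} X. Zhou and J. J. Zhu, \emph{Existence of hypersurfaces with prescribed mean curvature I -- Generic min-max}, Camb. J. Math. 8 (2020), 311--362.

\end{thebibliography}

\end{document}
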